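\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sR}{\mathscr R}
\newcommand{\sW}{\mathscr W}
\newcommand{\La}{\Lambda}
\newcommand{\T}{\mathsf T}
\newcommand{\pe}{\partial_e}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

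\title[Partially convex free semialgebraic sets]{LMI representations of partially convex\\ free semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The matrix inequalities of linear systems theory contain two kinds of matrix variables: parameters, which describe the system, and unknowns, which are to be found. One hopes for, or changes variables to reach, a solution set that is convex in the unknowns. When there are no parameters, a theorem of Helton and McCullough says that a convex dimension free inequality is equivalent to a linear matrix inequality (LMI).

In this article that theorem is established in the presence of parameters. If a free semialgebraic set is convex in the unknowns, then its slices are described, for matrices of all sizes, by one LMI whose coefficients are free rational functions of the parameters. The LMI is a Schur complement of a linear pencil no larger than a linearization of the original inequality. No irreducibility, boundedness or base point is assumed, and polynomial coefficients do not suffice in general. A parallel result represents $xy$-convex sets, up to connected components, by a bilinear matrix inequality. The proofs rest on recovering a hermitian pencil from the normal vector at a single boundary point.
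\end{abstract}

\maketitle

\section{Introduction}

Fix integers $h\ge0$ and $g\ge1$ and set $m=h+g$. Let $\HH_n$ denote the hermitian $n\times n$ complex matrices. We work with $m$ freely noncommuting hermitian variables $z=(a,x)$, divided into \df{parameters} $a=(a_1,\dots,a_h)$ and \df{unknowns} $x=(x_1,\dots,x_g)$. A matrix polynomial $p=\sum_w p_w w$ is evaluated at $Z\in M_n(\C)^m$ as $p(Z)=\sum_w p_w\otimes w(Z)$. A square $p$ is \df{full} if $\det p(Z)\ne0$ for some $Z$, and \df{hermitian} if it takes hermitian values at hermitian tuples. In the latter case it determines the sequence $\cP_p=(\cP_p(n))_n$ of solution sets
\[
 \cP_p(n)=\{Z\in\HH_n^m : p(Z)\succ0\}.
\]

A sequence $\cD=(\cD(n))_n$ with $\cD(n)\subseteq\HH_n^m$ is a \df{free set} if it is invariant under simultaneous unitary similarity and
\[
 Z\oplus Z'\in\cD\quad\iff\quad Z\in\cD\ \text{ and }\ Z'\in\cD .
\]
It is a \df{free semialgebraic domain} if, in addition, each $\cD(n)$ is open and there is a full matrix polynomial $p$ whose determinant vanishes on every $\partial\cD(n)$. We call $p$ a \df{boundary polynomial}. Each nonempty $\cP_p$ is an example. So is each open free set that is a Boolean combination of such sets, and so is the solution set of a strict rational inequality (see Section \ref{s:rational}).

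The \df{slice} of $\cD$ over $A\in\HH_n^h$ is
\[
 \cD[A]=\{X\in\HH_n^g : (A,X)\in\cD(n)\},
\]
and $\cD$ is \df{convex in $x$}, or \df{partially convex}, if all of its slices are convex. The tuple $A$ is \df{feasible} if $\cD[A]\neq\varnothing$. It is \df{admissible} if $p(A,X)$ is invertible for at least one $X\in\cD[A]$. For $\cD=\cP_p$ these two notions coincide.

As an example, the Riccati polynomial $p=1+a_1x+xa_1-xa_2^2x$ has a solution set that is not convex, but is convex in $x$. The reason is that
\[
 p(A,X)\succ0\quad\iff\quad
 \begin{pmatrix} I+A_1X+XA_1 & XA_2\\ A_2X & I\end{pmatrix}\succ0 .
\]
For fixed $A$ the right hand side is a \df{linear matrix inequality} (LMI) in $X$, and its formula does not depend on the size of the matrices.

Is convexity in the unknowns always explained by such a formula? This question is a main motivation for free real algebraic geometry; see \cite{dOHMP09,HHLM08,DHM17} and Appendix \ref{s:context}. Without parameters the answer is yes, by the theorem of Helton and McCullough \cite{HM12} and its extensions \cite{HM14,Kr19,HKMV21}. That theorem is why free spectrahedra serve as the targets for the changes of variables classified in \cite{AHKM18,HKMV20}. With parameters, the known structure theorems concern polynomials \cite{HHLM08} and rational functions \cite{JKMMP22} that are convex in $x$ as functions, which is a stronger hypothesis. For sets, the closest result we know is due to Dym, Helton and McCullough \cite{DHM17}. Under irreducibility and further hypotheses on $p$, they show that convexity of the slices forces $p$ to have degree at most two in $x$.

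The main result of this article, Theorem \ref{t:main}, answers the question affirmatively for every free semialgebraic domain. Theorem \ref{t:bmi} is a counterpart for bilinear matrix inequalities. Both are deduced from Theorem \ref{t:boundary}, which describes the boundary of an arbitrary free semialgebraic domain.

\subsection{Pencils and their Schur complements}
A \df{pencil} is a matrix polynomial $\La=\La_0+\sum_{j=1}^m\La_jz_j$ of degree at most one. A \df{linearization} of $p$ is a square pencil $\La$ with $\det\La(Z)=\det p(Z)$ for all $Z$. Every square $p$ has one (see Section \ref{s:pencils}).

Consider a hermitian pencil in which the unknowns occur only in the upper left block,
\begin{equation}\label{e:H}
 H(a,x)=\begin{pmatrix} M(a,x)&B(a)^*\\ B(a)&N(a)\end{pmatrix}.
\end{equation}
Let $k$ be the size of $M$. For $A\in\HH_n^h$ set
\[
 \sW_A=\{u\in\C^k\otimes\C^n : B(A)u\in\ran N(A)\}.
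\]
The \df{Schur complement} $S_H(A,X)$ is the compression to $\sW_A$ of
\[
 M(A,X)-B(A)^*N(A)^\dagger B(A),
\]
where $\dagger$ is the Moore--Penrose inverse. If $N(A)$ is invertible, this is the usual Schur complement. In all cases $S_H(A,X)$ is affine linear in $X$. Blocks of size zero are allowed, and the operator on the zero space counts as positive definite.

\subsection{Main result on partially convex sets}

\begin{theorem}\label{t:main}
Suppose $\cD$ is a free semialgebraic domain with boundary polynomial $p$. If $\cD$ is convex in $x$, then there is a hermitian pencil $H$ of the form \eqref{e:H} such that
\begin{equation}\label{e:main}
 \cD[A]=\{X\in\HH_n^g : S_H(A,X)\succ0\}
\end{equation}
for every $n$ and every admissible $A\in\HH_n^h$. Given a linearization of $p$, the pencil $H$ can be chosen of size at most the size of that linearization.

In particular, if $p$ is hermitian and $\cD=\cP_p$ is convex in $x$, then equation \eqref{e:main} holds for every nonempty slice.
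\end{theorem}

\begin{proof}
See Subsection \ref{ss:proofmain}.
\end{proof}

Away from a determinantal hypersurface in the parameters, the subspace $\sW_A$ has a rational basis. The theorem then takes a more familiar form.

\begin{cor}\label{c:rational}
In the setting of Theorem \ref{t:main} there are hermitian matrices $T_1,\dots,T_g$, a full matrix polynomial $q(a)$, and matrices $L_0(a)$ and $F(a)$ of free rational functions defined wherever $q$ is invertible, such that
\[
 \cD[A]=\Big\{X : L_0(A)+F(A)^*\Big(\sum_{j=1}^gT_j\otimes X_j\Big)F(A)\succ0\Big\}
\]
for all admissible $A$ with $\det q(A)\ne0$.
\end{cor}

The proof of Corollary \ref{c:rational} is in Subsection \ref{ss:proofcor}.

\begin{remark}\label{r:main}
\hspace{1em}
\begin{enumerate}[\rm (a)]\itemsep=5pt
\item If $h=0$, then $B$ and $N$ are constant and $S_H$ is a pencil. Thus Theorem \ref{t:main} contains the theorem of \cite{HM12}, which is not used in the proof. For $h>0$, the parameter free theory can be applied to the slices over $A\oplus\dots\oplus A$ for one fixed $A$. It then gives an LMI for that $A$, but no formula. The point of Theorem \ref{t:main} is that one pencil serves for all $A$ of all sizes.

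\item Convexity of slices puts no restriction on constraints that involve only the parameters, and equation \eqref{e:main} is not asserted for infeasible $A$. The LMI nevertheless decides feasibility for $\cP_p$. If it has no solution, then $A$ is infeasible. If $X$ is any one solution, then $A$ is feasible if and only if $p(A,X)\succ0$.

\item Variables that are not hermitian are handled by passing to real and imaginary parts. If $p$ has real coefficients, it is enough to assume convexity of the slices of $\cP_p$ for real symmetric matrices of all sizes, because $M_n(\C)$ embeds in $M_{2n}(\R)$ as a real $*$-algebra.

\item The coefficients in Corollary \ref{c:rational} cannot always be taken to be polynomials. See Example \ref{ex:nopoly}.

\item Corollary \ref{c:change} applies the theorem to changes of variables. A rational substitution that makes a problem convex in its unknowns turns it into an LMI. \qed
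\end{enumerate}
\end{remark}

\subsection{Bilinear matrix inequalities}\label{ss:introbmi}
In this subsection the two groups of variables have equal standing. We write $y$ in place of $a$ and list the variables as $(x,y)$. A \df{bilinear pencil} is a hermitian matrix polynomial in which only the words $1$, $x_j$, $y_k$, $x_jy_k$ and $y_kx_j$ occur. Following Jury, Klep, Mancuso, McCullough and Pascoe \cite{JKMMP21}, a free set $\cD$ is \df{$xy$-convex} if $(V^*XV,V^*YV)\in\cD$ whenever $(X,Y)\in\cD$ and $V$ is an isometry satisfying
\begin{equation}\label{e:xypair}
 V^*X_jY_kV=(V^*X_jV)(V^*Y_kV)\qquad\text{for all } j,k.
\end{equation}
If $L$ is a bilinear pencil, then $\cP_L$ is $xy$-convex. Separation theorems for such sets, with one pencil for each excluded point, appear in \cite{JKMMP21}. For the associated functions see \cite{JKMMP22,Pas26}. In the semialgebraic case a single pencil accounts for the entire boundary.

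\begin{theorem}\label{t:bmi}
If a free semialgebraic domain $\cD$ is $xy$-convex, then there is a bilinear pencil $L$ that is positive definite on $\cD$ and singular on $\partial\cD$. Thus each $\cD(n)$ is a union of connected components of $\cP_L(n)$.

If, in addition, $(X,0)\in\cD$ whenever $(X,Y)\in\cD$, then $L$ can be chosen so that $\cD=\cP_L$.
\end{theorem}

\begin{proof}
See Section \ref{s:bmi}.
\end{proof}

We do not know whether the other components of $\cP_L$ can always be removed.

\subsection{Geometry of the boundary}
Let $\cD$ be a free semialgebraic domain with boundary polynomial $p$, and put
\[
 \cD^\times=\{Z\in\cD : \det p(Z)\neq0\}.
\]
A level $n$ is \df{proper} if $\det p$ is not identically zero on $M_n(\C)^m$. The \df{essential boundary} $\pe\cD$ consists of the boundaries of the closures $\overline{\cD(n)}$, taken over the proper levels $n$. It is contained in $\partial\cD$. A vector $v=\sum_{i=1}^nv_i\otimes e_i\in\C^d\otimes\C^n$ \df{spans} if $v_1,\dots,v_n$ span $\C^d$.

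\begin{theorem}\label{t:boundary}
Suppose $\cD$ is a free semialgebraic domain and $\La$ is a linearization of its boundary polynomial. There are hermitian pencils $H^1,\dots,H^r$, invertible on $\cD^\times$ and of total size at most the size of $\La$, with the following properties.
\begin{enumerate}[\rm (1)]\itemsep=3pt
\item\label{i:cover} At each point of $\pe\cD$ at least one $H^s$ is singular.
\item\label{i:hair} For each $H=H_0+\sum_jH_jz_j$ in this list there are a point $Z\in\partial\cD(n)$ and a spanning unit vector $v$ such that $\ker H(Z)=\C v$. Moreover, $\bigcap_{j\geq1}\ker H_j=\{0\}$.
\item\label{i:curv} With $H$, $Z$ and $v$ as in item \eqref{i:hair}, let $Z'\in\cD^\times(n')$ and $\Delta\in M_{n'\times n}(\C)^m$, and set
\begin{equation}\label{e:Zt}
 Z_t=\begin{pmatrix} Z&t\Delta^*\\ t\Delta&Z'\end{pmatrix},\qquad
 \xi=\sum_{j=1}^m(H_j\otimes\Delta_j)v .
\end{equation}
If $\langle H(Z')^{-1}\xi,\xi\rangle<0$, then $Z_t\in\cD$ for all sufficiently small real $t\ne0$.
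\end{enumerate}
\end{theorem}

\begin{proof}
See Subsection \ref{ss:proofboundary}.
\end{proof}

Kernel vectors at boundary points are called \df{hairs} in \cite{HKMV20}. Theorem 1.6 of that article shows that the components of the hairs of a minimally presented spectraball span. Item \eqref{i:hair} is modeled on it.

\subsection{An overview of the proof of Theorem \ref{t:main}}
A linearization of $p$ can be made block triangular with indecomposable diagonal blocks. Adding an interior point to a boundary point and perturbing enlarges the span of a hair, until the hair spans. At a generic boundary point with spanning hair, the normal vector determines the singular block up to equivalence. Since the normal is real, that block may be taken hermitian. A second order expansion of its small eigenvalue gives Theorem \ref{t:boundary}\eqref{i:curv}.

If $\cD$ is convex in $x$ and $\Delta$ moves only the unknowns, then $Z_t$ cannot lie in $\cD$. Because $v$ spans, it follows that $H(Z')^{-1}$ is positive semidefinite on the joint range of the coefficients of the unknowns. This holds at every $Z'\in\cD^\times$, whatever its parameters, and it says that the Schur complement is positive definite there.

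Several ingredients have antecedents. Reading a supporting functional at a matrix point as a pencil goes back to Effros and Winkler \cite{EW97}. Our extremal choice of a boundary point is akin to the dominating points of \cite{HM12}. Direct sums and the second fundamental form are combined in \cite{DHM17}. The compression of an inverse pencil to the range of its $x$-coefficients governs partial convexity of rational functions in \cite{JKMMP22}. Finally, indecomposable blocks and their hermitian forms are studied through free loci in \cite{HKV18,HKV22,HKMV21}. What we need about them is proved directly below.

\section{Pencils and indecomposability}\label{s:pencils}

Throughout, $\C^d\otimes\C^n$ is identified with the $d\times n$ matrices by sending $\sum_iv_i\otimes e_i$ to the matrix with columns $v_i$. Under this identification,
\[
 (C\otimes Z)v=CvZ^\T,\qquad \langle v,w\rangle=\tr(w^*v).
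\]
A vector $v$ lies in $U\otimes\C^n$ if and only if $\ran v\subseteq U$, and it spans if and only if $\rk v=d$.

\subsection{Indecomposable blocks}
If a square matrix polynomial is written as $p=p_0+p_1p_2$, then $p$ and $\left(\begin{smallmatrix}p_0&p_1\\-p_2&I\end{smallmatrix}\right)$ have the same determinant at every tuple. Repeating this step produces a linearization. This is Higman's trick; see \cite{Coh06}.

Pencils $\La$ and $\La'$ of size $d$ are \df{equivalent} if $\La'=P\La Q$ for invertible $P,Q\in M_d(\C)$. A full pencil $\La$ of size $d$ is \df{indecomposable} if there are no subspaces $U,U'\subseteq\C^d$ with
\begin{equation}\label{e:indec}
 0<\dim U<d,\qquad \dim U'\le\dim U,\qquad \La_jU\subseteq U'\quad(0\le j\le m).
\end{equation}
If such subspaces exist, enlarge $U'$ until $\dim U'=\dim U$. Then $\La$ is equivalent to a block triangular pencil with two square diagonal blocks, both full. By induction, every full pencil is equivalent to a block triangular pencil with indecomposable diagonal blocks. Note also that the ranges of the coefficients $\La_0,\dots,\La_m$ of a full pencil span $\C^d$.

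\begin{lemma}\label{l:grow}
Suppose $\La$ is indecomposable of size $d$, $Z\in M_n(\C)^m$, $Z'\in M_{n'}(\C)^m$ and $\La(Z')$ is invertible. For $\Delta\in M_{n'\times n}(\C)^m$ let
\[
 Z_\Delta=\begin{pmatrix}Z&0\\ \Delta&Z'\end{pmatrix}.
\]
Then $\La(Z_\Delta)$ and $\La(Z)$ have the same nullity. If $v\in\ker\La(Z)$ and $0<\rk v<d$, then for some $\Delta$ the kernel of $\La(Z_\Delta)$ contains a vector of rank greater than $\rk v$.
\end{lemma}

\begin{proof}
The kernel of $\La(Z_\Delta)$ consists of the matrices $\begin{pmatrix}v&v'\end{pmatrix}$ with $v\in\ker\La(Z)$ and
\[
 v'=-\La(Z')^{-1}\Big(\sum_{j=1}^m\La_jv\Delta_j^\T\Big).
\]
The first assertion follows. For the second, let $U=\ran v$ and $U'=\sum_{j\ge1}\La_jU$. The equation $\La_0v=-\sum_{j\geq1}\La_jvZ_j^\T$ gives $\La_0U\subseteq U'$. Hence $\dim U'>\dim U$ by indecomposability. As $\Delta$ varies, $\sum_j\La_jv\Delta_j^\T$ runs through all of $U'\otimes\C^{n'}$. The injective map $\La(Z')^{-1}$ cannot carry this space into $U\otimes\C^{n'}$. Thus $\ran v'\not\subseteq U$ for some $\Delta$.
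\end{proof}

\subsection{Schur complements}

\begin{lemma}\label{l:schur}
Let $H$ be as in \eqref{e:H}, let $A\in\HH_n^h$, and suppose $H(A,X_0)$ is invertible for some $X_0$. For each $X\in\HH_n^g$, the matrix $H(A,X)$ is invertible if and only if $S_H(A,X)$ is. In that case
\[
 \langle H(A,X)^{-1}(f\oplus0),f\oplus0\rangle=\langle S_H(A,X)^{-1}f,f\rangle\qquad\text{for all } f\in\sW_A .
\]
\end{lemma}

\begin{proof}
Write $M,B,N$ for the evaluated blocks. Since $\ran N=(\ker N)^\perp$, we have $B^*\ker N=\sW_A^\perp$. If $\kappa\in\ker N$ and $B^*\kappa=0$, then $0\oplus\kappa\in\ker H(A,X_0)$, so $\kappa=0$. Thus $B^*$ maps $\ker N$ bijectively onto $\sW_A^\perp$.

Let $f\in\sW_A$. The equation $H(A,X)(u\oplus w)=f\oplus0$ holds if and only if $u\in\sW_A$, $w=-N^\dagger Bu+\kappa$ for some $\kappa\in\ker N$, and
\[
 (M-B^*N^\dagger B)u+B^*\kappa=f .
\]
Its solutions therefore correspond bijectively to the solutions $u\in\sW_A$ of $S_H(A,X)u=f$. Both assertions follow.
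\end{proof}

\section{The boundary of a free semialgebraic domain}\label{s:boundary}

In this section we prove Theorem \ref{t:boundary}. No convexity is assumed. We may suppose $\cD$ is not empty. Put the given linearization of $p$ in block triangular form, and let $\La^1,\dots,\La^\ell$ represent the distinct equivalence classes of its indecomposable diagonal blocks. Let $d_s$ be the size of $\La^s$. Thus $p(Z)$ is singular if and only if some $\La^s(Z)$ is.

At a proper level $n$, the set $\{Z\in\HH_n^m:\det p(Z)\neq0\}$ is open and dense. It does not meet $\partial\cD(n)$, so each of its connected subsets either lies in $\cD(n)$ or misses $\overline{\cD(n)}$. Sums of proper levels are proper, and $\cD$ is closed under direct sums. In particular $\cD^\times$ is not empty.

We use the following \df{separation property} twice. Suppose $O$ is an open neighborhood of a point of $\pe\cD$, and $\Sigma$ is a closed nowhere dense subset of $O$ containing $O\cap\pe\cD$. Then $O\setminus\Sigma$ is disconnected. Indeed, it is covered by the interior and the complement of $\overline{\cD(n)}$, and it meets both.

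\subsection{Walls}
Let $n$ be proper. A \df{wall} at level $n$ is an irreducible component $\cC$ of the complex hypersurface $\{\det p=0\}\subseteq M_n(\C)^m$ such that $\cC\cap\pe\cD$ is Zariski dense in $\cC$.

\begin{lemma}\label{l:walls}
Let $Z\in\pe\cD$ and $Z'\in\cD^\times$.
\begin{enumerate}[\rm (a)]
\item\label{i:onwall} $Z$ lies on a wall.
\item\label{i:sum} $Z\oplus Z'\in\pe\cD$.
\item\label{i:tri} A wall containing $Z\oplus Z'$ contains all the tuples $Z_\Delta$ of Lemma \ref{l:grow}.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{i:onwall} Choose a ball $O\subseteq\HH_n^m$ about $Z$ that meets only those components of $\{\det p=0\}$ that contain $Z$. If none of them is a wall, then $O\cap\pe\cD$ lies in a complex algebraic set of codimension at least two. Since $M_n(\C)^m$ is the complexification of $\HH_n^m$, the hermitian points of that set form a real algebraic set of codimension at least two. Its complement in $O$ is connected, contrary to the separation property.

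\eqref{i:sum} Clearly $Z\oplus Z'$ is in the closure of $\cD$, and its level is proper. Choose $Z^{(i)}\to Z$ with $Z^{(i)}\notin\cD$ and $p(Z^{(i)})$ invertible. Then $Z^{(i)}\oplus Z'\notin\cD$ because $\cD$ is a free set, and $Z^{(i)}\oplus Z'\notin\partial\cD$ because $p$ is invertible there. Hence $Z\oplus Z'$ is a limit of points outside the closure of $\cD$.

\eqref{i:tri} The wall is the zero set of an irreducible factor $f$ of $\det p$. The general linear group acts by simultaneous similarity and fixes $\det p$. As the group is connected, it multiplies $f$ by a character. This character is trivial on scalar matrices and is therefore trivial. For $t\ne0$ the tuples $Z_\Delta$ and $Z_{t\Delta}$ are similar. Letting $t\to0$ gives $f(Z_\Delta)=f(Z\oplus Z')=0$.
\end{proof}

\subsection{From normal vectors to pencils}

\begin{lemma}\label{l:normal}
Let $\cC=\{f=0\}$ be a wall at level $n$, with $f$ irreducible. Suppose $Z\in\cC\cap\pe\cD$ lies on no other component of $\{\det p=0\}$ and $df(Z)\ne0$. Let $\La$ be an indecomposable pencil that has constant rank on $\cC$ near $Z$, and suppose $\ker\La(Z)$ contains a spanning vector $v$.

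Then $\ker\La(Z)=\C v$ and $\La$ is equivalent to a hermitian pencil. Moreover, any two pencils satisfying these hypotheses at $Z$ are equivalent.
\end{lemma}

\begin{proof}
If $df(Z)$ mapped $\HH_n^m$ onto $\C$, then the hermitian zeros of $f$ near $Z$ would form a real submanifold of codimension two, contrary to the separation property. So, after multiplying $f$ by a constant, $df(Z)$ is real on $\HH_n^m$. Thus there are hermitian matrices $G_1,\dots,G_m$ such that
\[
 df(Z)(E)=\sum_{j=1}^m\tr(G_jE_j^\T),\qquad E\in M_n(\C)^m .
\]
Set $G_0=-\sum_{j\geq1}G_jZ_j^\T$ and $\sR=\sum_{j\ge0}\ran G_j\subseteq\C^n$. These data do not depend on $\La$.

Let $d$ be the size of $\La$ and let $w\in\ker\La(Z)^*$. By the constant rank hypothesis, $v$ extends to a holomorphic section of $\ker\La$ over $\cC$ near $Z$. Differentiate the equation satisfied by this section in a direction $E\in\ker df(Z)$ and take the inner product with $w$. The result is $\sum_{j\geq1}\tr(w^*\La_jvE_j^\T)=0$. Hence there is a scalar $c(w)$ such that
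\begin{equation}\label{e:G}
 w^*\La_jv=c(w)\,G_j
\end{equation}
for $1\le j\le m$. The equations $\La(Z)v=0$ and $\La(Z)^*w=0$ can be written as
\begin{equation}\label{e:kernels}
 \La_0v=-\sum_{j=1}^m\La_jvZ_j^\T,\qquad w^*\La_0=-\sum_{j=1}^mZ_j^\T w^*\La_j .
\end{equation}
By the first of these, equation \eqref{e:G} holds for $j=0$ too.

Since $v$ is surjective and the ranges of the $\La_j$ span $\C^d$, equation \eqref{e:G} shows that $c(w)=0$ only if $w=0$. The map $c$ is conjugate linear, so $\La(Z)$ has nullity one. Choose $w$ with $c(w)=1$. The second equation in \eqref{e:kernels} gives $G_0=-\sum_{j\geq1}Z_j^\T G_j=G_0^*$.

By \eqref{e:G}, $\sR=\ran w^*$. Let $\rho=\rk w=\dim\sR\ge1$. All the $G_j$ are hermitian, so
\[
 \sR^\perp=\bigcap_{j\ge0}\ker G_j\supseteq\ker v .
\]
Therefore $U=v\sR^\perp$ has dimension $(n-\rho)-(n-d)=d-\rho$. By \eqref{e:G} each $\La_j$ maps $U$ into $\ker w^*$, which also has dimension $d-\rho$. Indecomposability forces $\rho=d$. Consequently $v|_\sR:\sR\to\C^d$ and $w^*:\C^d\to\sR$ are isomorphisms. Equation \eqref{e:G} now says that $\La$ is equivalent to the restriction of the hermitian pencil $G_0+\sum_jG_jz_j$ to $\sR$. That restriction does not depend on $\La$.
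\end{proof}

\subsection{Spanning hairs}
Call $\La^s$ \df{active} if it is equivalent to a hermitian pencil and there is a $Z\in\pe\cD$ such that $\ker\La^s(Z)=\C v$ for a spanning vector $v$, while $\La^{s'}(Z)$ is invertible for all $s'\neq s$.

\begin{prop}\label{p:active}
At each $Z^0\in\pe\cD$ some active block is singular.
\end{prop}

\begin{proof}
For a wall $\cC$, let $\nu_s(\cC)$ be the least nullity of $\La^s$ on $\cC$. Let $\cC^\circ$ be the nonempty Zariski open subset of $\cC$ on which all these minima are attained. Let $\rho_s(\cC)\le d_s$ be the largest rank of a vector in $\ker\La^s(Z)$, for $Z\in\cC^\circ$. The kernels form a vector bundle over $\cC^\circ$, and rank is lower semicontinuous. So this largest rank is attained at every point of a nonempty Zariski open subset of $\cC^\circ$.

Consider the walls, at all proper levels, that satisfy $\nu_s(\cC)=0$ whenever $\La^s(Z^0)$ is invertible. Every wall through $Z^0$ is one of them, so this family is nonempty by Lemma \ref{l:walls}\eqref{i:onwall}. Choose $\cC$ in the family so that $\sum_s\nu_s(\cC)$ is as small as possible and, subject to that, $\sum_s\rho_s(\cC)$ is as large as possible. By Zariski density there is a $Z\in\cC^\circ\cap\pe\cD$ at which every $\rho_s(\cC)$ is attained and which satisfies the hypotheses on $Z$ in Lemma \ref{l:normal}.

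We claim that $\rho_s(\cC)=d_s$ whenever $\nu_s(\cC)>0$. Suppose instead that $0<\rho_i(\cC)<d_i$ for some $i$. Pick $Z'\in\cD^\times$. By Lemma \ref{l:walls} there is a wall $\cC'$ containing $Z\oplus Z'$ and every $Z_\Delta$. At these points $\La^s$ has nullity $\nu_s(\cC)$, by Lemma \ref{l:grow}. Hence $\nu_s(\cC')\le\nu_s(\cC)$ for all $s$. So $\cC'$ belongs to the family, and minimality gives $\nu_s(\cC')=\nu_s(\cC)$ for all $s$. In particular every $Z_\Delta$ lies in $(\cC')^\circ$. Taking $\Delta=0$ shows that $\rho_s(\cC')\ge\rho_s(\cC)$ for all $s$, and Lemma \ref{l:grow} shows that $\rho_i(\cC')>\rho_i(\cC)$. This contradicts the choice of $\cC$ and proves the claim.

Lemma \ref{l:normal} now applies to every block that is singular at $Z$. The blocks are pairwise inequivalent, so there is exactly one such block $\La^s$, and it is active. Since $\nu_s(\cC)>0$, it is singular at $Z^0$.
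\end{proof}

\subsection{Proof of Theorem \ref{t:boundary}}\label{ss:proofboundary}
Let $H^1,\dots,H^r$ be hermitian pencils equivalent to the active blocks. Their signs will be fixed below. They are invertible on $\cD^\times$ and obey the size bound. Item \eqref{i:cover} is Proposition \ref{p:active}.

Let $H$ be one of them. The definition of an active block supplies $Z$ and $v$, since equivalence preserves the spanning property. Suppose $u\neq0$ and $H_ju=0$ for all $j\ge1$. Then every coefficient of $H$ maps $\C u$ into $\C H_0u$. By indecomposability $H$ has size one, and hence is constant. That is impossible, because $H$ is full and $H(Z)$ is singular. This proves item \eqref{i:hair}.

On hermitian tuples near $Z$, the pencil $H$ has exactly one eigenvalue $\lambda$ near $0$, and $\lambda$ is real analytic. Its differential at $Z$ is
\[
 E\mapsto\sum_{j=1}^m\tr(v^*H_jvE_j^\T).
\]
It is nonzero, since $v$ is surjective and $H$ is not constant. The other blocks are invertible at $Z$. So, in a suitable neighborhood of $Z$, the set $\{\det p\ne0\}$ has exactly two components, $\{\lambda>0\}$ and $\{\lambda<0\}$. Since $Z\in\partial\cD$, one of them meets $\cD$ and hence lies in $\cD$. Replacing $H$ by $-H$ if necessary, we arrange that $\{\lambda>0\}$ lies in $\cD$.

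Now let $Z'\in\cD^\times$. Near $Z\oplus Z'$ the pencil $H$ again has exactly one eigenvalue $\tilde\lambda$ near $0$, and the other blocks are invertible. For $Z''$ near $Z$ we have $\tilde\lambda(Z''\oplus Z')=\lambda(Z'')$. Hence $d\tilde\lambda\ne0$. In a suitable neighborhood of $Z\oplus Z'$ the set $\{\tilde\lambda>0\}$ is therefore connected. It misses $\{\det p=0\}$ and contains points $Z''\oplus Z'$ of $\cD$, so it lies in $\cD$.

Finally, with $\Theta=\sum_jH_j\otimes\Delta_j$, we have $\xi=\Theta v$ and
\[
 H(Z_t)=\begin{pmatrix}H(Z)&t\Theta^*\\ t\Theta&H(Z')\end{pmatrix}.
\]
The second order perturbation formula for a simple eigenvalue \cite[Chapter II]{Kat95} gives
\[
 \tilde\lambda(Z_t)=-t^2\langle H(Z')^{-1}\xi,\xi\rangle+O(t^3).
\]
Item \eqref{i:curv} follows. \qed

\section{Partially convex sets}\label{s:convex}

We use an elementary fact: a convex subset of a Euclidean space that is dense in a neighborhood of a point contains that point.

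\subsection{Proof of Theorem \ref{t:main}}\label{ss:proofmain}
Let $H^1,\dots,H^r$ be given by Theorem \ref{t:boundary}. Let $U^s$ be the sum of the ranges of the coefficients of $x_1,\dots,x_g$ in $H^s$. We first show that
\begin{equation}\label{e:positive}
 \langle H^s(Z')^{-1}\xi,\xi\rangle\ge0\qquad\text{for all } Z'\in\cD^\times(n'),\ \xi\in U^s\otimes\C^{n'} .
\end{equation}
Let $Z$ and $v$ be attached to $H^s$ as in Theorem \ref{t:boundary}\eqref{i:hair}. Since $v$ spans, $v\Delta_j^\T$ is an arbitrary matrix of its size as $\Delta_j$ varies. Hence $\xi$ has the form in \eqref{e:Zt} for a tuple $\Delta$ whose parameter components are zero. The tuples $Z_t$ then all have the same parameters. If \eqref{e:positive} failed, then $Z_t$ and $Z_{-t}$ would lie in $\cD$ for some $t\ne0$. By convexity in $x$, so would their midpoint $Z\oplus Z'$. Then $Z\in\cD$, which is impossible because $\cD$ is open and $Z\in\partial\cD$.

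Put $H=\bigoplus_sH^s$ and $U=\bigoplus_sU^s$. The coefficients of the unknowns in $H$ are hermitian and have range in $U$. So $H$ has the form \eqref{e:H} with respect to $U\oplus U^\perp$.

Fix an admissible $A$, and let $\Omega$ denote the right hand side of \eqref{e:main}. It is open and convex. The level of $A$ is proper, the polynomial $\det p(A,\cdot)$ is not identically zero, and Lemma \ref{l:schur} applies to $A$.

If $(A,X)\in\cD^\times$, then $S_H(A,X)$ is invertible by Lemma \ref{l:schur}, and its inverse is positive semidefinite by \eqref{e:positive}. Thus $X\in\Omega$. Such $X$ are dense in the open set $\cD[A]$, and therefore $\cD[A]\subseteq\Omega$.

Suppose the inclusion is strict. Since $\Omega$ is connected and $\cD[A]$ is nonempty, there is an $X\in\Omega$ on the boundary of $\cD[A]$. By Lemma \ref{l:schur} the matrix $H(A,X)$ is invertible. By Theorem \ref{t:boundary}\eqref{i:cover}, $(A,X)\notin\pe\cD$, so $(A,X)$ is an interior point of the closure of $\cD$. It follows that every $X'$ near $X$ with $\det p(A,X')\ne0$ belongs to $\cD[A]$. The convex set $\cD[A]$ is thus dense in a neighborhood of $X$, and hence contains $X$. This contradicts the fact that $\cD[A]$ is open. \qed

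\subsection{Proof of Corollary \ref{c:rational}}\label{ss:proofcor}
Let $\FF$ be the skew field of free rational functions in $a$. We use two standard facts \cite{Coh06,KVV12}. Finitely many rational expressions are all defined on the invertibility set of some full matrix polynomial. An identity in $\FF$ remains true at each tuple where the expressions in it are defined.

A matrix $C$ of rank $\rho$ over $\FF$ satisfies $PCQ=I_\rho\oplus0$ with $P$ and $Q$ invertible over $\FF$. Hence $\rk C(A)=\rho n$ whenever $C$, $P^{\pm1}$ and $Q^{\pm1}$ are defined at $A\in\HH_n^h$.

Let the columns of $F$ be a basis of the right vector space $\{u\in\FF^k: Bu\in\ran N\}$, and choose a matrix $G$ over $\FF$ with $BF=NG$. Then
\[
 \rk F=k-\rk\begin{pmatrix}B&N\end{pmatrix}+\rk N,\qquad
 \dim\sW_A=kn-\rk\begin{pmatrix}B(A)&N(A)\end{pmatrix}+\rk N(A).
\]
Choose a full $q$ so that, whenever $q(A)$ is invertible, $F$ and $G$ are defined at $A$ and the preceding paragraph applies to $F$, $N$ and $\begin{pmatrix}B&N\end{pmatrix}$. For such $A$ the map $F(A)$ is injective with range $\sW_A$. Hence $S_H(A,X)\succ0$ if and only if
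\[
 F(A)^*M(A,X)F(A)-G(A)^*N(A)G(A)\succ0 .
\]
Let $T_j$ be the coefficient of $x_j$ in $M$, and let $L_0=F^*M(a,0)F-G^*NG$. \qed

\subsection{Examples}

\begin{example}
The block $N$ can be singular at every tuple. For the Lyapunov polynomial $p=1+ax+xa$, take
\[
 H=\begin{pmatrix}1&x&a\\x&0&-1\\a&-1&0\end{pmatrix},\qquad
 M=\begin{pmatrix}1&x\\x&0\end{pmatrix},\quad B=\begin{pmatrix}a&-1\end{pmatrix},\quad N=0 .
\]
Here $\sW_A$ consists of the vectors $u\oplus Au$, and the quadratic form of $S_H(A,X)$ at such a vector is $\langle p(A,X)u,u\rangle$. \qed
\end{example}

\begin{example}\label{ex:nopoly}
Let
\[
 \cD=\{(A_1,A_2,X) : A_2\text{ is invertible and } X+A_1A_2^{-1}A_1\succ0\}.
\]
This is a free semialgebraic domain with boundary polynomial $a_2\oplus\left(\begin{smallmatrix}x&a_1\\a_1&-a_2\end{smallmatrix}\right)$, and it is convex in $x$. We show that a hermitian matrix polynomial
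\[
 L=L_0(a)+\sum_{\alpha,\beta}C_{\alpha\beta}\,\alpha(a)\,x\,\beta(a)^*
\]
that is positive semidefinite on $\cD$ does not involve $x$. Here $\alpha$ and $\beta$ run over the words of length at most some $\mu$. It follows by continuity that no LMI with polynomial coefficients describes the slices of $\cD$, even for a dense set of parameters at each level.

Choose a hermitian pair $R=(R_1,R_2)$ and a vector $e$ such that $R_2$ is invertible and the vectors $\alpha(R)e$, $|\alpha|\le\mu$, are linearly independent. For instance, slightly perturb the real parts of the creation operators on the Fock space truncated at length $\mu$, and let $e$ be the vacuum. Set
\[
 A_1=\begin{pmatrix}0&\varepsilon e^*\\ \varepsilon e&R_1\end{pmatrix},\qquad
 A_2(t)=\begin{pmatrix}t&0\\0&R_2\end{pmatrix},\qquad
 \zeta=\begin{pmatrix}0\\ \varepsilon e\end{pmatrix}.
\]
Fix $\varepsilon>0$ so small that the vectors $\zeta_\alpha=\alpha(A_1,A_2(0))\zeta$ are linearly independent. We have $A_1A_2(t)^{-1}A_1=t^{-1}\zeta\zeta^*+Q$ with $Q$ independent of $t$. For $t>0$, both matrices $I-Q\pm t^{-1}\zeta\zeta^*$ therefore lie in the slice over $(A_1,A_2(t))$. Evaluate $L$ at these points, multiply by $t$ and let $t\to0$. We obtain
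\[
 \pm\sum_{\alpha,\beta}C_{\alpha\beta}\otimes\zeta_\alpha\zeta_\beta^*\succeq0 .
\]
The matrices $\zeta_\alpha\zeta_\beta^*$ are linearly independent, so every $C_{\alpha\beta}$ is zero. \qed
\end{example}

\section{Bilinear pencils and $xy$-convex sets}\label{s:bmi}

In this section we prove Theorem \ref{t:bmi}. If $\cD$ is empty, take $L=-1$. So let $\cD$ be a nonempty $xy$-convex free semialgebraic domain. Applying the definition to $(X\oplus X',Y\oplus Y)$ and the isometry $V=\begin{pmatrix}\sqrt t\,I&\sqrt{1-t}\,I\end{pmatrix}^*$ shows that $\cD$ is convex in $x$. Likewise it is convex in $y$.

Fix one of the pencils of Theorem \ref{t:boundary}, say of size $d$, and write it as
\[
 H=H_0+T(x)+T'(y),\qquad T(x)=\sum_jT_jx_j,\quad T'(y)=\sum_kT_k'y_k .
\]
Let $U_1=\sum_j\ran T_j$ and $U_2=\sum_k\ran T_k'$. By Theorem \ref{t:boundary}\eqref{i:hair}, $U_1+U_2=\C^d$.

\subsection{A multiplier}
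The next lemma is a version of the S-procedure of control theory.

\begin{lemma}\label{l:multiplier}
There is a $K\in M_d(\C)$ with $\ran K\subseteq U_2$ and $\ran K^*\subseteq U_1$ such that
\[
 \langle H(Z')^{-1}(\xi_1+\xi_2),\xi_1+\xi_2\rangle+2\operatorname{Re}\langle K\xi_1,\xi_2\rangle\ge0
\]
for all $Z'\in\cD^\times(n')$ and $\xi_i\in U_i\otimes\C^{n'}$.
\end{lemma}

\begin{proof}
Write $\gamma(Z',\xi_1,\xi_2)$ for the first term. We show first that $\gamma\ge0$ when $\xi_1\xi_2^*=0$. In that case the orthogonal projections $\Pi_i$ of $\C^{n'}$ onto $\ran\xi_i^*$ satisfy $\Pi_1\Pi_2=0$. Let $Z$ and $v$ be as in Theorem \ref{t:boundary}\eqref{i:hair}. Since $v$ spans, we can write
\[
 \xi_1=\sum_jT_jv\Delta_j^\T,\qquad \xi_2=\sum_kT_k'v(\Delta_k')^\T .
\]
As $\xi_i\Pi_i=\xi_i$, we may replace $\Delta_j^\T$ by $\Delta_j^\T\Pi_1$ and $(\Delta'_k)^\T$ by $(\Delta'_k)^\T\Pi_2$. Then $\Delta_j^*\Delta_k'=0$ for all $j,k$. Form $Z_t$ as in \eqref{e:Zt} from the tuple $(\Delta,\Delta')$. The inclusion $V$ of the first summand satisfies \eqref{e:xypair} for $Z_t$, and $V^*Z_tV=Z\notin\cD$. Hence $Z_t\notin\cD$ for all $t$, and $\gamma\ge0$ by Theorem \ref{t:boundary}\eqref{i:curv}.

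Let $\mathscr E$ be the space of $d\times d$ matrices $E$ with $\ran E\subseteq U_1$ and $\ran E^*\subseteq U_2$. The pairs
\[
 \big(\gamma(Z',\xi_1,\xi_2),\ \xi_1\xi_2^*\big)\in\R\times\mathscr E,
\]
taken over all levels, form a convex cone $\mathscr K$, because $\cD^\times$ is closed under direct sums. Since $\cD^\times$ has points at arbitrarily large levels, $\mathscr K$ projects onto $\mathscr E$. Define $\phi(E)=\inf\{\gamma:(\gamma,E)\in\mathscr K\}$. If $(\gamma,E)$ and $(\gamma',-E)$ lie in $\mathscr K$, then $\gamma+\gamma'\ge0$ by the first paragraph. So $\phi$ is finite and sublinear. By the Hahn--Banach theorem it dominates a real linear functional. Write this functional as $E\mapsto-2\operatorname{Re}\tr(KE)$ with $K^*\in\mathscr E$. Since $\tr(K\xi_1\xi_2^*)=\langle K\xi_1,\xi_2\rangle$, the lemma follows.
\end{proof}

\subsection{From the multiplier to a bilinear pencil}

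\begin{lemma}\label{l:bilinear}
There is a bilinear pencil that is positive definite on $\cD$ and is singular at every hermitian tuple at which $H$ is singular.
\end{lemma}

\begin{proof}
Write $H_0=C_1+C_2$ with $\ran C_i\subseteq U_i$. Let $\iota$ be the inclusion of $U_0=U_1\cap U_2$ into $\C^d$, and set
\[
 F_1(x)=\begin{pmatrix}C_1+T(x)&\iota\end{pmatrix},\qquad F_2(y)=\begin{pmatrix}C_2+T'(y)&-\iota\end{pmatrix}.
\]
The coefficients of $F_i$ map $\C^d\oplus U_0$ into $U_i$, and $F_1+F_2=\begin{pmatrix}H&0\end{pmatrix}$. With $K$ from Lemma \ref{l:multiplier}, define the bilinear pencil
\[
 L=(H\oplus0)+F_2(y)^*KF_1(x)+F_1(x)^*K^*F_2(y).
\]
Applying Lemma \ref{l:multiplier} to $\xi_1=F_1(X)\eta$ and $\xi_2=F_2(Y)\eta$ shows that $L\succeq0$ on $\cD^\times$. By density $L\succeq0$ on $\cD$ at proper levels. Passing to $Z\oplus\dots\oplus Z$ gives the same at all levels.

Let $\mathscr N$ be the common kernel of the coefficients of $L$. The set of coefficients is closed under adjoints, so $L=L'\oplus0$ with respect to $\mathscr N^\perp\oplus\mathscr N$. We show that $L'$ has the required properties.

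Suppose $(X,Y)\in\cD(n)$ and $L(X,Y)\eta=0$. To prove $L'(X,Y)\succ0$ we must show that $\ran\eta\subseteq\mathscr N$. Doubling the point and padding $\eta$ with zeros, we may assume $n\ge2$. On a product neighborhood of $(X,Y)$, the function $\langle L(\cdot,\cdot)\eta,\eta\rangle$ is nonnegative and separately affine, and it vanishes at $(X,Y)$. So it vanishes on the neighborhood. Since $L\succeq0$ there, $L(\cdot,\cdot)\eta$ vanishes on the neighborhood too, and hence at all complex tuples. Separate the terms that are homogeneous in each variable. The coefficients of $1$, $x_j$ and $y_k$ annihilate $\eta$. If $C$ is the coefficient of $x_jy_k$, then
\[
 C\eta(PQ)^\T+C^*\eta(QP)^\T=0\qquad\text{for all } P,Q\in M_n(\C).
\]
Taking $P=Q=I$ gives $C^*\eta=-C\eta$. Taking $P$ and $Q$ with invertible commutator then gives $C\eta=0$. Thus $\ran\eta\subseteq\mathscr N$.

Now suppose $(X,Y)$ is hermitian, $H(X,Y)u=0$ and $u\ne0$. The vector
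\[
 w=-(C_1+T(X))u=(C_2+T'(Y))u
\]
has range in $U_0$. Put $\eta=u\oplus w$. Then $F_1(X)\eta=0=F_2(Y)\eta$, and so $L(X,Y)\eta=0$. To prove that $L'(X,Y)$ is singular we must show that $\ran\eta\not\subseteq\mathscr N$.

Assume the contrary. The coefficient of $y_kx_j$ in $L$ is $T_k'KT_j\oplus0$, so $T_k'KT_ju=0$ for all $j,k$. The range of $KT_ju$ is thus both contained in and orthogonal to $U_2$, and $KT_ju=0$. Since $F_1(X+E)\eta=T(E)u$, it follows for every hermitian tuple $E$ that
\[
 0=L(X+E,Y)\eta=\big(T(E)u\oplus0\big)+F_2(Y)^*KT(E)u=T(E)u\oplus0 .
\]
Hence $T_ju=0$ for all $j$. By symmetry $T_k'u=0$ for all $k$. Theorem \ref{t:boundary}\eqref{i:hair} gives $u=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:bmi}}
Let $L$ be the direct sum of the pencils that Lemma \ref{l:bilinear} provides for $H^1,\dots,H^r$, with $L=1$ if $r=0$. Then $L\succ0$ on $\cD$, and $L$ is singular on $\pe\cD$ by Theorem \ref{t:boundary}\eqref{i:cover}.

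Let $(X,Y)\in\partial\cD$. A direct sum of copies of this point is again in $\partial\cD$. So, to prove that $L(X,Y)$ is singular, we may assume its level is proper. It then suffices to show that $(X,Y)\in\pe\cD$. If not, some product neighborhood $O_1\times O_2$ of $(X,Y)$ lies in the closure of $\cD$. For $Y'$ in a dense subset of $O_2$, the polynomial $\det p(\cdot,Y')$ is not identically zero. For such $Y'$ the convex set $\{X':(X',Y')\in\cD\}$ is dense in $O_1$, and hence $(X,Y')\in\cD$. Convexity in $y$ now gives $(X,Y)\in\cD$, a contradiction. Thus $L$ is singular on $\partial\cD$, and $\cD(n)$ is open and closed in $\cP_L(n)$.

Under the additional hypothesis, replace $L$ by $L(x,y)\oplus L(x,0)$. The new pencil is still positive definite on $\cD$ and singular on $\partial\cD$. Each $(X,Y)\in\cP_L(n)$ is joined by a segment in $\cP_L(n)$ to $(X,0)$, and the points of the latter form make up a convex set. So $\cP_L(n)$ is connected, and it equals $\cD(n)$ whenever $\cD(n)$ is nonempty. Every level has a multiple at which $\cD$ is nonempty, and both $\cD$ and $\cP_L$ are free sets. Therefore $\cD=\cP_L$. \qed

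\section{Rational inequalities and changes of variables}\label{s:rational}

A matrix-valued free rational function is given by a \df{realization} $r=c^*\La^{-1}b$, where $\La$ is a full pencil and $b,c$ are constant matrices \cite{Coh06,KVV12}. We evaluate $r$ on the invertibility set of $\La$. If $r$ takes hermitian values at hermitian tuples, let
\[
 \cP_r=\{Z\text{ hermitian} : \det\La(Z)\ne0,\ r(Z)\succ0\}.
\]
The next two corollaries are versions with parameters of the LMI representations in \cite{HM14} and \cite[Section 6]{HKMV20}.

\begin{cor}\label{c:ratset}
If $\cP_r$ is convex in $x$, then there is a hermitian pencil $H$ of the form \eqref{e:H} such that $\cP_r[A]=\{X:S_H(A,X)\succ0\}$ for every feasible $A$.
\end{cor}

\begin{proof}
We may assume $\cP_r$ is nonempty. It is an open free set. The pencil $p=\La\oplus\left(\begin{smallmatrix}\La&b\\c^*&0\end{smallmatrix}\right)$ is invertible exactly where both $\La$ and $r$ are. Thus $p$ is invertible on $\cP_r$ and singular on its boundary. Every feasible $A$ is admissible, and Theorem \ref{t:main} applies.
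\end{proof}

\begin{cor}\label{c:change}
Let $p(a,x)$ be a hermitian matrix polynomial. Let $\psi=(\psi_1,\dots,\psi_g)$ be a tuple of hermitian free rational functions of $(a,x)$, realized with a common pencil $\La$. If the set
\[
 \cD=\{(A,X)\text{ hermitian} : \det\La(A,X)\neq0,\ p(A,\psi(A,X))\succ0\}
\]
is convex in $x$, then there is a pencil $H$ for which equation \eqref{e:main} holds for every feasible $A$.
\end{cor}

\begin{proof}
The usual constructions for sums and products of realizations give a realization of $r=p(a,\psi(a,x))$ whose pencil is block triangular, with each diagonal block equal to $\La$ or to an identity. That pencil has the same invertibility set as $\La$. Hence $\cD=\cP_r$, and Corollary \ref{c:ratset} applies.
\end{proof}

\appendix

\section{Context and motivation}\label{s:context}

A design problem specified by a signal flow diagram leads to inequalities between noncommutative expressions in matrices \cite{dOHMP09}. The expressions are fixed by the diagram, while the sizes of the matrices depend on the systems placed in it. Some of the matrices are data of those systems, and the others describe a controller or a storage function. Already the Lyapunov inequality multiplies a matrix of the first kind by one of the second. So joint convexity is not to be expected, and convexity in the unknowns is the property that matters for computation. Theorem \ref{t:main} shows that, for strict dimension free inequalities, this property never leads outside the class of LMIs. The form of the answer is familiar in applications. LMIs restricted to a subspace that depends on the data occur, for instance, in the solution of the $H^\infty$ control problem by Gahinet and Apkarian \cite{GA94}.

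When a problem is not convex, one looks for a change of variables. The bianalytic maps studied in \cite{AHKM18,HKMV20} involve neither parameters nor adjoints, whereas the substitutions used in control generally involve both. Corollary \ref{c:change} identifies the possible convex outcomes of rational substitutions of this wider kind. It does not determine which problems admit one, and that question is not settled here.

\end{document}
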